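# A short proof of the classification of normalized solutions for the defocusing NLS equation with a nonlinear point interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbera, Boni, Dovetta and Tentarelli determined the masses for which the one-dimensional defocusing NLS equation with a focusing nonlinear δ-interaction has a stationary solution. They also proved uniqueness outside two ranges of exponents. We give a short, self-contained proof of their theorem. When solutions are labelled by their value at the origin, the mass becomes a power times an increasing function, and the theorem follows from the sign of the exponent. The same formula gives the exact number of solutions in the two remaining ranges. It also gives their ground state theorems without any compactness argument, and answers their two questions about ground states.

## 1. Introduction

Let $p,q>2$. We consider real-valued solutions $u\in H^1(\mathbb R)$ of

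$$
u''=\lambda u+|u|^{p-2}u\ \text{ on }\mathbb R\setminus\{0\},\qquad u'(0^-)-u'(0^+)=|u(0)|^{q-2}u(0).\tag{P}
$$

A *solution of mass* $\mu>0$ is a function $u$ with $\|u\|_2^2=\mu$ that solves (P) for some $\lambda\in\mathbb R$.

Put $r=\frac p2+1$, so that $r<4$ exactly when $p<6$. For $q\ne r$ put

$$
\kappa=\frac{4-q}{2(r-q)},\qquad 
\mu_0=\begin{cases}\dfrac{8}{6-p}\left(\dfrac p8\right)^{\kappa},&p<6,\\[2mm] +\infty,&p\ge6.\end{cases}
$$

The main theorem is due to Barbera, Boni, Dovetta and Tentarelli [1, Theorems 1.2 and 1.3]. We keep their names for the nine regions of exponents. Numbered references to [1] are to its arXiv version.

**Theorem 1.** *The set of $\mu>0$ for which a solution of mass $\mu$ exists is as follows.*

| Region | Exponents | Set of masses |
|---|---|---|
| A | $p<6,\ q<r$ | $(0,\mu_0]$ |
| E | $p<6,\ q>4$ | $(0,\mu_0]$ |
| B | $p\ge6,\ q<4$ | $(0,\infty)$ |
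| D | $p\ge 6,\ q>r$ | $(0,\infty)$ |
| G | $p<6,\ q=4$ | $(2,\frac8{6-p}]$ |
| H | $p>6,\ q=4$ | $(2,\infty)$ |
| C | $4<q<r$ | $[\mu_*,\infty)$ for some $\mu_*>0$ |
| F | $r<q<4$ | $[\mu_*,\infty)$ for some $\mu_*>0$ |
| I | $q=r$ | empty if $p\le8$, and $(0,\infty)$ if $p>8$ |

*Outside C and F, the solution of a given mass is unique up to sign. In C, uniqueness fails for every $\mu>\mu_*$.*

### Previous work

The linear interaction $q=2$ was treated by Kaminaga and Ohta [6], and on metric graphs by Durand-Simonnet and Shakarov [3]. For $q>2$, the only proof of Theorem 1 that I know is the one in [1].

That proof solves (P) in closed form, separately for $\lambda>0$ and $\lambda=0$. It then writes the mass as a power of $\lambda$ times $\int_1^t(s^2-1)^{(4-p)/(p-2)}ds$, for an auxiliary parameter $t$. These two factors can move in opposite directions, and most of the work goes into comparing them. The limits of the mass are found by case-by-case asymptotics [1, Lemma 3.2]. Its monotonicity is proved by a three-part sign analysis of its derivative, with different estimates in each part [1, Lemma 3.3].

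### What is new

We factor out a power of the height $u(0)$ instead of a power of $\lambda$. For $q\neq r$, the mass becomes a constant times

$$
z^\kappa\int_0^1\frac{y\,dy}{\sqrt{1-z(1-y^{p-2})}},\qquad 0<z\le1 .
$$

In all the corresponding uniqueness regions $\kappa\ge0$, so both the monotonicity and the limits can be read off. The proof needs no closed-form solutions, no asymptotic expansions and no derivative of the mass. **Sections 2 and 3 contain the complete proof of Theorem 1.** They also give the fixed-frequency classification [1, Theorem 1.1].

The remaining sections are not needed for Theorem 1. They show that the method recovers the other theorems of [1] and goes further.

* Section 4 finds the exact number of solutions in C and F. There, uniqueness holds at every admissible mass if and only if $p+q\le6$.
* Section 5 proves the ground state results [1, Theorems 1.4–1.7]. It also settles two questions left open in [1]: in C and F the ground state is unique up to sign, and the mass threshold for ground states is strictly larger than $\mu_*$. Finally, it determines the ground state level on the whole line $q=r$.

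Two tools are classical. Writing the mass as an integral over the values of $u$ is standard for one-dimensional solitary waves; see [5], and [4, 7] for double-power nonlinearities. Inequality (9) below is the device of Bogomolny [2] and Modica–Mortola [8]. The first-integral argument in Lemma 2 is also used in [1]. The relation $\lambda=\Lambda(u(0))$ appears there too, in the proof of Lemma 5.1, where it serves only to bound $u(0)$. No result of [1] is assumed here.

## 2. A solution is determined by its height

For $\lambda\ge0$ let

$$w_\lambda(s)=s\sqrt{\lambda+\tfrac2p s^{p-2}},\qquad s\ge0 .$$

This function is $C^1$ and vanishes only at $0$. For $a>0$, let $U_{a,\lambda}$ be the even function with $U(0)=a$ and $U'=-w_\lambda(U)$ on $(0,\infty)$. It is positive and decreases strictly to $0$ on $(0,\infty)$. The substitution $s=U(x)$ gives $\|U_{a,\lambda}'\|_2^2=2\int_0^aw_\lambda<\infty$ and

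$$
\|U_{a,\lambda}\|_2^2=m(a,\lambda):=2\int_0^a\frac{s\,ds}{\sqrt{\lambda+\frac2ps^{p-2}}}.\tag{1}
$$

So $U_{a,\lambda}\in H^1(\mathbb R)$ except when $\lambda=0$ and $p\ge6$, in which case $m=+\infty$.

**Lemma 2.** *Problem (P) has no nonzero solution if $\lambda<0$. If $\lambda\ge0$, its nonzero solutions are exactly the functions $\pm U_{a,\lambda}$ of finite mass for which*

$$
\lambda=\Lambda(a):=\tfrac14a^{2q-4}-\tfrac2pa^{p-2}.\tag{2}
$$

*Proof.* Let $u\not\equiv0$ be a solution. By the equation, $u$ is in $C^2\cap H^2$ on each closed half-line, so $u,u'\to0$ at $\pm\infty$. Multiplying by $u'$ and integrating gives, on each closed half-line,

$$
(u')^2=u^2\left(\lambda+\tfrac2p|u|^{p-2}\right).\tag{3}
$$

At a zero of $u$ we would have $u'=0$. By uniqueness for the initial value problem, $u$ would vanish on that half-line, hence at $0$, hence everywhere. So we may assume $u>0$.

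Dividing (3) by $u^2$ and letting $x\to\infty$ gives $\lambda\ge0$. Then (3) shows that $u'$ never vanishes. Since $u$ decays at both ends, $u'=-\operatorname{sgn}(x)\,w_\lambda(u)$. Thus $u=U_{a,\lambda}$ with $a=u(0)$.

Conversely, every $U=U_{a,\lambda}$ satisfies $U''=(w_\lambda w_\lambda')(U)=\lambda U+U^{p-1}$ for $x\ne0$. The jump condition for $U$ reads $2w_\lambda(a)=a^{q-1}$, which is (2). ∎

When $\Lambda(a)\ge0$ we write $u_a=U_{a,\Lambda(a)}$ and $M(a)=\|u_a\|_2^2\in(0,\infty]$. By Lemma 2, positive solutions of mass $\mu$ correspond bijectively to roots of $M(a)=\mu$.

**Solutions of fixed frequency.** Lemma 2 and the graph of $\Lambda$ also give [1, Theorem 1.1]. For $q\ne r$, let $a_0$ be the only positive zero of $\Lambda$.

* If $q>r$, then $\Lambda<0$ on $(0,a_0)$, and $\Lambda$ increases from $0$ to $\infty$ on $[a_0,\infty)$. So each $\lambda>0$ has exactly one positive solution.
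* If $q<r$, then $\Lambda$ is positive only on $(0,a_0)$, where it rises from $0$ to a maximum $\bar\lambda$ and then falls to $0$. So there are two positive solutions for $0<\lambda<\bar\lambda$, one for $\lambda=\bar\lambda$, and none for $\lambda>\bar\lambda$.
* If $q=r$, then $\Lambda(a)=(\frac14-\frac2p)a^{p-2}$. So each $\lambda>0$ has one positive solution if $p>8$, and none if $p\le 8$.
* For $\lambda=0$, finite mass requires $p<6$. There is then one positive solution if $q\ne r$, and none if $q=r$.

## 3. Proof of Theorem 1

Put $z=\frac8p\,a^{2(r-q)}$. Then $\Lambda(a)=\frac14a^{2q-4}(1-z)$, so $\Lambda(a)\ge0$ means $z\le1$. With $s=ay$ we have

$$\Lambda(a)+\tfrac2ps^{p-2}=\tfrac14a^{2q-4}\,(1-z+zy^{p-2}).$$

Hence (1) becomes

$$
\boxed{\,M(a)=a^{4-q}\,\Phi(z),\qquad \Phi(z):=\int_0^1\frac{4y\,dy}{\sqrt{1-z(1-y^{p-2})}}.\,}\tag{4}
$$

The integrand increases strictly with $z$. So $\Phi:[0,1]\to(0,\infty]$ is strictly increasing, and it is continuous (at $z=1$ by monotone convergence). Its end values are

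$$
\Phi(0)=2,\qquad \Phi(1)=\int_0^14y^{2-p/2}\,dy=\begin{cases}\frac8{6-p},&p<6,\\ +\infty,&p\ge6.\end{cases}
$$

Suppose first that $q=r$ (region I). Then $z=8/p$ for every $a$. If $p<8$, then $z>1$. If $p=8$, then $M\equiv\infty$. In both cases there is no solution. If $p>8$, then $q>5$, and $M(a)=\Phi(8/p)\,a^{4-q}$ takes every positive value exactly once.

Now let $q\ne r$. Then $a\mapsto z$ is a bijection from $\{a>0:\Lambda(a)\ge0\}$ onto $(0,1]$, and (4) reads

$$
M(a)=N(z):=\left(\tfrac p8\right)^\kappa z^\kappa\,\Phi(z),\qquad N(1)=\mu_0.\tag{5}
$$

* **$\kappa>0$ (regions A, B, D, E).** Both $z^\kappa$ and $\Phi$ increase, so $N$ increases strictly from $N(0^+)=0$ to $N(1)=\mu_0$.
* **$\kappa=0$ (regions G, H).** Here $N=\Phi$ increases strictly from $N(0^+)=2$ to $N(1)=\mu_0$.
* **$\kappa<0$ (regions C, F).** The function $N:(0,1]\to(0,\infty]$ is continuous, is finite on $(0,1)$, and has $N(0^+)=\infty$. So it attains a minimum $\mu_*\in(0,\infty)$ and takes every value in $[\mu_*,\infty)$. In C we also have $N(1)=\infty$, so every $\mu>\mu_*$ is taken at least twice.

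These are all the assertions of Theorem 1. ∎

## 4. The exact number of solutions in C and F

**Theorem 3.** *In C and F there are exactly two positive solutions of mass $\mu$ if $\mu_*<\mu\le\mu_0$, and exactly one for every other $\mu\ge\mu_*$. Moreover, $\mu_*<\mu_0$ if and only if $p+q>6$.*

*Proof.* The binomial series gives $\Phi(z)=\sum_{n\ge0}c_nz^n$ on $[0,1)$, with all $c_n>0$. So

$$N(e^\tau)=\left(\tfrac p8\right)^\kappa\sum_{n\ge0} c_ne^{(n+\kappa)\tau}$$

has positive second derivative for $\tau<0$. Hence $N$ has a unique minimum point $z_*\in(0,1]$, and

$$
N'<0\ \text{ on }(0,z_*),\qquad N'>0\ \text{ on }(z_*,1).\tag{6}
$$

This gives the count.

It remains to decide when $z_*<1$. In C this always holds, and so does $p+q>6$. In F it holds exactly when $N'(1^-)>0$, that is, when $\kappa+\Phi'(1^-)/\Phi(1)>0$. By monotone convergence,

$$\Phi'(1^-)=2\int_0^1y^{4-3p/2}(1-y^{p-2})\,dy.$$

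If $p\ge\frac{10}3$, this is $+\infty$, and also $p+q>p+r\ge6$. If $p<\frac{10}3$, it equals $\frac{p-2}{10-3p}\Phi(1)$, and

$$
\kappa+\frac{p-2}{10-3p}=\frac{(6-p)(p+q-6)}{2(q-r)(10-3p)}
$$

has the sign of $p+q-6$. ∎

## 5. Ground states

For $\mu\ge0$ let

$$
J(v)=\tfrac12\|v'\|_2^2+\tfrac1p\|v\|_p^p-\tfrac1q|v(0)|^q,\qquad \mathcal E(\mu)=\inf\{J(v):v\in H^1(\mathbb R),\ \|v\|_2^2=\mu\}.
$$

A *ground state* is a minimizer with $\mu>0$. The next theorem contains [1, Theorems 1.4–1.7].

**Theorem 4.** *The function $\mathcal E$ is nonpositive, nonincreasing, and continuous on every interval on which it is finite.*

**(a)** *In D, E, G and I there are no ground states. We have $\mathcal E(\mu)=0$ in G if $\mu\le2$, and in I if $p\le8$. In all other cases in these regions, $\mathcal E(\mu)=-\infty$ for $\mu>0$.*

**(b)** *In A, B, C, F and H, the function $\mathcal E$ is finite and the following hold.*

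1. *The zero set of $\mathcal E$ is a bounded interval $[0,\tilde\mu]$. Here $\tilde\mu=0$ in A and B, $\tilde\mu=2$ in H, and $\tilde\mu>\mu_*$ in C and F.*
2. *Ground states exist exactly for $\mu\in(0,\mu_0]$ in A, for $\mu>\tilde\mu$ in B and H, and for $\mu\ge\tilde\mu$ in C and F. They are unique up to sign.*
3. *In A, $\mathcal E$ is strictly decreasing on $[0,\mu_0]$ and constant afterwards. In the other four regions it is strictly decreasing on $[\tilde\mu,\infty)$.*
4. *As $\mu\to\infty$, $\mathcal E(\mu)$ tends to $-\infty$ in F, and to $(\frac1r-\frac1q)a_0^q<0$ in the other four regions.*
5. *In A and B there is $\bar\mu>0$ such that $\mathcal E$ is concave on $[0,\bar\mu]$ and convex on $[\bar\mu,\infty)$.*

The idea is to minimize first at fixed height $|v(0)|=a$. What remains is a function of $a$ whose monotonicity is determined by $M$. For $a,\lambda\ge0$ and $\mu>0$ define

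$$
S(a,\lambda)=2\int_0^aw_\lambda(s)\,ds-\frac{a^q}q,\qquad e_\mu(a)=\sup_{\lambda\ge0}\Big(S(a,\lambda)-\frac{\lambda\mu}2\Big).
$$

Since $w_\lambda(s)\le w_0(s)+\sqrt\lambda\,s$ and $\sqrt\lambda\,a^2-\frac{\lambda\mu}2\le \frac{a^4}{2\mu}$, we have

$$
S(a,0)\le e_\mu(a)\le S(a,0)+\frac{a^4}{2\mu},\qquad S(a,0)=\sqrt{\frac8p}\,\frac{a^r}r-\frac{a^q}q.\tag{7}
$$

In particular $e_\mu(0^+)=e_\mu(0)=0$. From now on we set $M(a)=+\infty$ when $\Lambda(a)<0$.

**Lemma 5.** *Let $\mu>0$.*

1. *We have $\mathcal E(\mu)=\inf_{a\ge0}e_\mu(a)$.*
2. *The ground states of mass $\mu$ are exactly the functions $\pm u_a$ such that $M(a)=\mu$ and $a$ minimizes $e_\mu$.*
3. *The function $e_\mu$ is $C^1$ on $(0,\infty)$. Its derivative $e_\mu'(a)$ has the sign of $M(a)-\mu$, except possibly at the single point $a_0$ when $q\neq r$.*

*Proof.* We first show that the constraint can be relaxed:

$$
\mathcal E(\mu)=\inf\{J(v):v\in H^1(\mathbb R),\ \|v\|_2^2\le\mu\}.\tag{8}
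$$

Let $\|v\|_2^2\le\mu$, and let $\phi_n(x)=n^{-1/2}e^{-|x|/n}$, which has mass $1$. By continuity there is $\gamma_n\in[0,2\sqrt\mu]$ with $\|v+\gamma_n\phi_n\|_2^2=\mu$. Since $\|\phi_n'\|_2$, $\|\phi_n\|_p$ and $\phi_n(0)$ tend to $0$, we get $J(v+\gamma_n\phi_n)\to J(v)$. This proves (8).

*Part 1.* Let $v\in H^1(\mathbb R)$ and $\lambda\ge0$. Integrating $\frac12(v')^2+\frac12w_\lambda(|v|)^2\ge|v'|\,w_\lambda(|v|)$ over each half-line gives

$$
J(v)+\tfrac\lambda2\|v\|_2^2\ \ge\ S(|v(0)|,\lambda).\tag{9}
$$

Equality holds for $v=U_{a,\lambda}$ whenever this function has finite mass. By (9), every $v$ of mass $\mu$ satisfies $J(v)\ge e_\mu(|v(0)|)$.

For the opposite bound, fix $a>0$. For $\lambda>0$ we have $\partial_\lambda S=\frac12m(a,\lambda)$, which decreases strictly to $0$ as $\lambda\to\infty$. So the supremum defining $e_\mu(a)$ is attained at a single point $\ell(a)$. This point is the root of $m(a,\ell)=\mu$ if $m(a,0)>\mu$, and it is $0$ otherwise. In both cases $U_{a,\ell(a)}$ has mass at most $\mu$, and equality in (9) gives $J(U_{a,\ell(a)})=e_\mu(a)$. Also $J(0)=e_\mu(0)$. Now (8) gives Part 1.

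*Part 2.* A ground state solves (P) by the Lagrange multiplier rule, so it is $\pm u_a$ with $M(a)=\mu$. For any $a$ with $M(a)=\mu$ we have $\ell(a)=\Lambda(a)$, hence $J(u_a)=e_\mu(a)$. Now apply Part 1.

*Part 3.* For every $\lambda>0$,

$$
\ell(a)-\lambda\ \text{ has the sign of }\ m(a,\lambda)-\mu.\tag{10}
$$

Since $m(\cdot,\lambda)$ is continuous, the sets $\{\ell>\lambda\}$ and $\{\ell<\lambda\}$ are open. So $\ell$ is continuous. By the definition of $e_\mu$,

$$
S(b,\ell(a))-S(a,\ell(a))\le e_\mu(b)-e_\mu(a)\le S(b,\ell(b))-S(a,\ell(b)).
$$

Dividing by $b-a$ and letting $b\to a$ gives $e_\mu'(a)=2w_{\ell(a)}(a)-a^{q-1}$. This has the sign of $\ell(a)-\Lambda(a)$.

If $\Lambda(a)>0$, the claim is (10) with $\lambda=\Lambda(a)$. If $\Lambda(a)<0$, both signs are positive. If $\Lambda(a)=0$, then either $a=a_0$ or $(p,q)=(8,5)$. In the latter case $M(a)=m(a,0)=\infty$ and $\ell(a)>0$, so both signs are again positive. ∎

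*Proof of Theorem 4.* By (8), $\mathcal E$ is nonpositive and nonincreasing. Continuity will follow from the descriptions of $\mathcal E$ below.

**(a)** By Section 3, in these regions $M$ is nonincreasing in $a$, and strictly decreasing where it is finite. So if $M(a)=\mu$, then $e_\mu$ decreases strictly to the right of $a$. By Lemma 5 there is no ground state.

In G with $\mu\le2$, and in I with $p\le8$, we have $M>\mu$ everywhere. Then $e_\mu$ is increasing and $\mathcal E(\mu)=e_\mu(0)=0$. In all other cases the upper bound in (7) tends to $-\infty$ as $a\to\infty$.

**(b)** By (7), $\mathcal E(\mu)\to\inf_aS(a,0)$ as $\mu\to\infty$. This infimum is $-\infty$ if $q>r$, and it is attained at $a_0$ if $q<r$. This proves assertion 4.

Write $\mu_*=\inf M$ in all five regions, so that $\mu_*=0$ in A and B and $\mu_*=2$ in H. In C and F, let $a_*$ be the height corresponding to $z_*$. Define the interval

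$$
R=(0,a_0)\ \text{ in A, B, H},\qquad R=(a_*,a_0)\ \text{ in C},\qquad R=(a_*,\infty)\ \text{ in F}.
$$

By (5) and (6), we have $\Lambda>0$ and $M'>0$ on $R$. To the left of $R$, the function $M$ is nonincreasing and equals $\mu_*$ only at $a_*$. To the right of $\overline R$, it is $+\infty$. The image $M(R)$ is $(0,\mu_0)$ in A, and $(\mu_*,\infty)$ otherwise. Let $b(\mu)$ be the inverse of $M|_R$, extended in A by $b(\mu)=a_0$ for $\mu\ge\mu_0$.

If $0<\mu\le\mu_*$, then $e_\mu$ is strictly increasing by Lemma 5. So $\mathcal E(\mu)=0$ and there is no ground state.

Let $\mu>\mu_*$. By Lemma 5, $e_\mu$ increases strictly on an initial interval, which is absent in A, B and H. It then decreases strictly up to $b(\mu)$, and increases strictly afterwards. Therefore

$$
\mathcal E(\mu)=\min\{0,g(\mu)\},\qquad g(\mu):=e_\mu(b(\mu)).\tag{11}
$$

The only possible ground states are $\pm u_{b(\mu)}$. They are ground states exactly when $g(\mu)\le0$ and $M(b(\mu))=\mu$. The second condition fails only in A, for $\mu>\mu_0$.

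At $b=b(\mu)$ we have $\ell(b)=\Lambda(b)$. So $g(\mu)=S(b,\Lambda(b))-\frac12\Lambda(b)\mu$, which is continuous in $\mu$. When $b\in R$, we have $\partial_aS=0$ and $\partial_\lambda S=\mu/2$ at the point $(b,\Lambda(b))$. The chain rule then gives

$$
g'(\mu)=-\tfrac12\Lambda(b(\mu)).\tag{12}
$$

Thus $g$ decreases strictly on $M(R)$. In A, $g$ is constant on $[\mu_0,\infty)$, and (12) holds there too because $\Lambda(a_0)=0$.

It remains to find the sign of $g$.

* In A, B and H, $e_\mu$ decreases from $0$ on $[0,b(\mu)]$, so $g<0$. By (7), $g(\mu)\ge-b(\mu)^q/q$, which tends to $0$ as $\mu\downarrow\mu_*$. So $\tilde\mu=\mu_*$, and $\mathcal E$ is continuous there.
* In C and F, $g(\mu)\to e_{\mu_*}(a_*)$ as $\mu\downarrow\mu_*$. This limit is positive because $e_{\mu_*}$ is strictly increasing. By assertion 4, $g$ is negative for large $\mu$. So $g$ has exactly one zero $\tilde\mu$, and $\tilde\mu>\mu_*$.

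Together with (11), this proves finiteness, continuity and assertions 1–3.

Finally, in A and B we have $\mathcal E=g$ on $(0,\infty)$. As $\mu$ grows, $b(\mu)$ runs from $0$ to $a_0$, and on this interval $\Lambda$ first increases and then decreases. So (12) gives assertion 5. ∎
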